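# The 2×2 matrix Gegenbauer polynomials by one integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pacharoni and Zurrián gave explicit orthogonal polynomials for a two-parameter 2×2 weight of Gegenbauer type. We prove their theorem for all parameters by multiplying one row of the polynomial by the weight and integrating by parts once. The proof uses no differential equation, and it also gives the norms. A separate section deduces the recurrence, the differential equation, a Rodrigues formula and the algebra of differential operators.

## 1. The theorem and its known proofs

Let $0<p<n$ be real, and put $q=n-p$ and $\lambda=(n+1)/2$. On $(-1,1)$ let

$$
W=W^{p,q}=(1-x^2)^{n/2-1}\begin{pmatrix}px^2+q&-nx\\-nx&qx^2+p\end{pmatrix},
\qquad \langle P,Q\rangle=\int_{-1}^1PWQ^*\,dx .
$$

The weight is integrable since $n>0$. It is positive definite since its polynomial factor has positive diagonal and determinant $pq(1-x^2)^2$.

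Let $C_w^\lambda$ be the Gegenbauer polynomials, with $C_w^\lambda=0$ for $w<0$. For $w=0,1,2,\dots$ define

$$
P_w=\begin{pmatrix}
\frac1{n+1}C_w^{\lambda}+\frac1{p+w}C_{w-2}^{\lambda+1}&\frac1{p+w}C_{w-1}^{\lambda+1}\\[4pt]
\frac1{q+w}C_{w-1}^{\lambda+1}&\frac1{n+1}C_w^{\lambda}+\frac1{q+w}C_{w-2}^{\lambda+1}
\end{pmatrix}.
$$

Write $\rho=(1-x^2)^{n/2}$, $f_w=C_w^\lambda$ and $h_w=\int_{-1}^1f_w^2\rho\,dx$. Let $\kappa_w=2^w(\lambda)_w/w!$ be the leading coefficient of $f_w$. Then $P_w$ has degree $w$ and nonsingular leading coefficient $\frac{\kappa_w}{n+1}I$.

**Theorem 1.** *For all $0<p<n$, we have $\langle P_w,P_v\rangle=0$ when $w\ne v$, and*

$$
H_w:=\langle P_w,P_w\rangle=\frac{h_w}{(n+1)^2}\,
\operatorname{diag}\!\left(\frac{p(q+w+1)}{p+w},\ \frac{q(p+w+1)}{q+w}\right).
$$

The orthogonality is the main theorem of Pacharoni and Zurrián [PZ, Theorem 3.6], where it is stated for $n\neq2p$.

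### Known proofs

I know of three approaches.

1. **Eigenfunctions.** In [PZ] one checks entry by entry, using five Gegenbauer identities, that $P_w$ is an eigenfunction of a second-order matrix operator. One then checks that this operator is symmetric, through three matrix equations and two boundary conditions. Finally one checks that its eigenvalues are distinct. A three-parameter extension of the family is given in [CGPSZ].

2. **Darboux transformations.** Casper's main theorem [C] produces matrix orthogonal polynomials by applying a first-order operator to known ones, and [C, §4.2] applies it to the Gegenbauer polynomials. One starts from a symmetric second-order operator and factors it by solving a matrix Riccati equation. One must also verify symmetry and integrability hypotheses, and the theorem rests on a theory of adjoints of matrix differential operators. Casper and Yakimov [CY, §6.3] exhibit $W$ as a Darboux transform of $\rho I$, starting from its known second-order operators. I regard the Darboux approach as the simplest existing one.

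3. **Rodrigues formulas.** Koelink, van Pruijssen and Román [KPR, Proposition 8.2] treat a weight equivalent to the case $(p,n)=(1,3)$. Calderón and Castro [CC, §§3–4] treat the family of [CGPSZ]. Here one must show that a $w$-th derivative multiplied by $W^{-1}$ is a polynomial of degree $w$. In [CC] this is done by checking cancellations at the endpoints, and the polynomial is identified through the differential equation.

### What is new

The contribution is the proof in Section 2. It rests on the following identity, valid for *every* differentiable function $f$:

$$
(pf+xf',\ f')\,W=p\,(qg-xg',\ g'),\qquad g=\rho f. \tag{$*$}
$$

For $f=f_w$, the row on the left is a multiple of the first row of $P_w$. The right side inherits the vanishing moments of $g$, and the theorem follows.

The idea of writing the matrix polynomials as first-order expressions in $f_w$ belongs to the Darboux approach, in whose language $(*)$ is an adjoint relation. The simplification is that this relation can be checked in two lines and suffices by itself. The proof needs no second-order operator, scalar or matrix. It therefore needs no symmetry equations, factorization, Riccati equation or separation of eigenvalues. It never inverts $W$, and $n=2p$ is not a special case.

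## 2. Proof of Theorem 1

We use two textbook facts [S, §4.7]. The first is scalar orthogonality:

$$
\int_{-1}^1x^kf_w\,\rho\,dx=0\qquad(0\le k<w). \tag{1}
$$

The second is the pair of derivative formulas

$$
f_w'=(n+1)C_{w-1}^{\lambda+1},\qquad xf_w'-wf_w=(n+1)C_{w-2}^{\lambda+1}. \tag{2}
$$

These are the coefficients of $t^w$ in $G_x=2\lambda t(1-2xt+t^2)^{-\lambda-1}$ and $xG_x-tG_t=tG_x$, where $G=(1-2xt+t^2)^{-\lambda}=\sum_w f_wt^w$ is the generating function.

**Proof.** Put $f=f_w$ and $g=\rho f$. By (2), the first row of $P_w$ is

$$
r=\frac{(pf+xf',\ f')}{(n+1)(p+w)}. \tag{3}
$$

Since $n=p+q$ and $\rho'=-nx(1-x^2)^{n/2-1}$, the definition of $W$ gives

$$
(1,0)\,W=(q\rho-x\rho',\ \rho'),\qquad (x,1)\,W=p\,(-x\rho,\ \rho). \tag{4}
$$

Multiply the first equation by $pf$, multiply the second by $f'$, and add. By the product rule, the result is $(*)$.

Since $n>0$, the function $g$ vanishes at $\pm1$ and $g'$ is integrable. So $(*)$ and one integration by parts give

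$$
\int_{-1}^1x^k\,rW\,dx=\frac{p}{(n+1)(p+w)}
\left((q+k+1)\int_{-1}^1x^kg\,dx,\ \ -\int_{-1}^1(x^k)'g\,dx\right). \tag{5}
$$

By (1), this is zero for $k<w$. For $k=w$, the row in parentheses is $\big((q+w+1)h_w/\kappa_w,\ 0\big)$.

Exchanging $p$ with $q$, and at the same time exchanging the two coordinates, leaves $W$ and $P_w$ unchanged. This gives the corresponding statements for the second row.

Hence $\langle P_w,Q\rangle=0$ whenever $\deg Q<w$. As $\langle P_v,P_w\rangle=\langle P_w,P_v\rangle^*$, orthogonality follows. Also $H_w=\frac{\kappa_w}{n+1}\langle P_w,x^wI\rangle$, which is the stated matrix. ∎

## 3. Consequences

The proof of the main theorem is complete. This section shows that (3) and $(*)$ also give short proofs of the other theorems of [PZ], and of two later results. The statements are known and are credited individually.

We identify scalars with scalar matrices and put

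$$
A=\begin{pmatrix}p&0\\0&q\end{pmatrix},\qquad
B=\begin{pmatrix}q&0\\0&p\end{pmatrix},\qquad
J=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
$$

Then $A+B=n$, $AB=pq$, $J^2=1$, $AJ=JB$ and $BJ=JA$. Formula (3) and its counterpart for the second row read

$$
(n+1)(A+w)P_w=f_wA+f_w'(x+J). \tag{6}
$$

In this section we also use the following classical facts [S, §4.7]. The polynomial $f_w$ has the parity of $w$, and

$$
h_w=\frac{2^{-n}\pi\,\Gamma(w+n+1)}{w!\,(w+\lambda)\,\Gamma(\lambda)^2},
$$

$$
\rho f_w=c_w\frac{d^w}{dx^w}(1-x^2)^{w+n/2},\qquad c_w=\frac{(-1)^w(n+1)_w}{2^w\,w!\,(n/2+1)_w},
$$

$$
(x^2-1)f_w''+(n+2)xf_w'=\theta_wf_w,\qquad \theta_w=w(w+n+1).
$$

### 3.1. The recurrence

**Corollary 2** ([PZ, Theorem 4.1]). *With $P_{-1}=0$, we have $xP_w=\alpha_wP_{w-1}+\beta_wP_w+\gamma_wP_{w+1}$, where*

$$
\gamma_w=\frac{w+1}{2w+n+1},\qquad \beta_w=-A(A+w)^{-1}(A+w+1)^{-1}J,
$$

$$
\alpha_w=\frac{w+n}{2w+n+1}\,(A+w-1)(B+w+1)(A+w)^{-1}(B+w)^{-1}.
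$$

**Proof.** Expand $xP_w$ in the $P_v$, with matrix coefficients on the left. Only three terms occur, because $\langle xP_w,P_v\rangle=\langle P_w,xP_v\rangle=0$ for $v<w-1$. By (6) and parity,

$$
P_w=\frac{\kappa_w}{n+1}\Big(x^w+w(A+w)^{-1}J\,x^{w-1}+\cdots\Big).
$$

Comparing the two top coefficients gives $\gamma_w=\kappa_w/\kappa_{w+1}$ and

$$
\beta_w=\big(w(A+w)^{-1}-(w+1)(A+w+1)^{-1}\big)J.
$$

These are the stated values. For $w\ge1$, pairing with $P_{w-1}$ gives $\alpha_wH_{w-1}=\gamma_{w-1}H_w$. Now use Theorem 1 and $\gamma_{w-1}h_w/h_{w-1}=(w+n)/(2w+n+1)$. ∎

### 3.2. The Rodrigues formula

**Corollary 3** (compare [KPR], [CC]). *For all $w\ge 0$,*

$$
P_w\,W^{p,q}=\frac{c_w}{n+1}\,A(A+w)^{-1}\,\frac{d^w}{dx^w}W^{p+w,\,q+w}.
$$

**Proof.** Let $u=(1-x^2)^{w+n/2}$, so that $g=\rho f_w=c_wu^{(w)}$. Since $xu^{(w+1)}=(xu')^{(w)}-wu^{(w)}$,

$$
(qg-xg',\ g')=c_w\frac{d^w}{dx^w}\big((q+w)u-xu',\ u'\big).
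$$

By the first equation of (4) with parameters $p+w$ and $q+w$, the row being differentiated is the first row of $W^{p+w,q+w}$. Apply $(*)$ and (3). The second row follows by symmetry. ∎

### 3.3. The differential equation

As in [PZ], differential operators act on the right. Thus $T=\sum_i\partial^iF_i$ sends $F$ to $FT=\sum_iF^{(i)}F_i$, and $F(ST)=(FS)T$. Such operators commute with left multiplication by constant matrices. Define

$$
L=\partial(x+J)+A,\qquad M=\partial(x-J)+B+1,\qquad \delta=\partial^2(x^2-1)+\partial\,(n+2)x .
$$

Here $L$ and $M$ play the role of the Darboux factors of [C]. We have $(FL)'=F''(x+J)+F'(A+1)$ and $(FM)'=F''(x-J)+F'(B+2)$. The relations among $A$, $B$ and $J$ then give

$$
LM=\delta+A(B+1),\qquad ML=\delta+\partial\,2J+A+pq. \tag{7}
$$

Since $\theta_w+A(B+1)=(A+w)(B+w+1)$, equations (6) and (7) yield

$$
(f_wI)L=(n+1)(A+w)P_w,\qquad (n+1)P_wM=(B+w+1)f_w. \tag{8}
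$$

Consequently, for every $2\times2$ matrix polynomial $E$,

$$
P_w\,ME(\delta)L=(B+w+1)\,E(\theta_w)\,(A+w)\,P_w. \tag{9}
$$

**Corollary 4** ([PZ, Theorem 3.1]). *The operator $D=\partial^2(1-x^2)-\partial\big((n+2)x+2J\big)-A$ satisfies $P_wD=-(\theta_w+A)P_w$.*

**Proof.** By (7), $D=pq-ML$. Take $E=I$ in (9). ∎

The eigenvalues $-(\theta_w+A)$ and the norms $H_w$ are real diagonal matrices. Expanding in the $P_w$ therefore gives $\langle PD,Q\rangle=\langle P,QD\rangle$ for all matrix polynomials $P,Q$. So the symmetry of $D$, an ingredient of the original proof, is here a consequence.

### 3.4. The algebra of differential operators

Let $\mathcal D(W)$ be the algebra of operators $T=\sum_i\partial^iF_i$, with $F_i$ a matrix polynomial of degree at most $i$, such that $P_wT=\Lambda(w)P_w$ for all $w$ and some constant matrices $\Lambda(w)$.

Its elements of order at most two were found in [PZ, Theorem 5.1]. The last sentence of the next theorem is [PZ, Conjecture 5.6], first proved by Zurrián [Z]. The method of transferring the question to the scalar weight is Casper's [C].

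**Theorem 5.** *Let $p\ne q$. Then*

$$
\mathcal D(W)=\{\,c+ME(\delta)L:\ c\in\mathbb C,\ E\in \operatorname{Mat}_2(\mathbb C)[t]\,\}.
$$

*For $E\ne0$, the operator $c+ME(\delta)L$ has order $2\deg E+2$. In particular, the elements of order at most two form a five-dimensional space. These elements generate $\mathcal D(W)$, and no element has odd order.*

The operators $D_1,D_2,D_3,D_4$ of [PZ] are $MEL$ for the matrix units $E=e_{11},e_{22},e_{21},e_{12}$.

**Proof.** The inclusion $\supseteq$ is (9). For the converse we use the fact that a differential operator is determined by its action on the $f_wI$, since these span all matrix polynomials under left multiplication by constants.

*Step 1: a scalar operator with polynomial coefficients that has every $f_w$ as an eigenfunction is a polynomial in $\delta$.* This is due to Miranian [M]; here is a proof. Such an operator commutes with $\delta$. Let it have order $s$ and leading coefficient $a$. The terms of order $s+1$ in the commutator give $(x^2-1)a'=sxa$, so $a^2$ is a constant multiple of $(x^2-1)^s$. Hence $s$ is even, and subtracting a multiple of $\delta^{s/2}$ lowers the order. Induction finishes the step.

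*Step 2: the possible eigenvalues.* Let $T\in\mathcal D(W)$. Comparing coefficients of $x^w$ in $P_wT=\Lambda(w)P_w$ shows that $\Lambda(w)$ is a polynomial in $w$. By (8),

$$
(f_wI)\,LTM=(A+w)\Lambda(w)(B+w+1)\,f_w .
$$

Applying Step 1 to each entry of $LTM$ gives a matrix polynomial $S$ with

$$
(A+w)\Lambda(w)(B+w+1)=S(\theta_w). \tag{10}
$$

This is a polynomial identity in $w$, so it holds for all complex $w$.

Put $\pi_1(t)=t+p(q+1)$ and $\pi_2(t)=t+q(p+1)$. These are coprime because $p\neq q$, and

$$
\pi_1(\theta_w)=(w+p)(w+q+1),\qquad \pi_2(\theta_w)=(w+q)(w+p+1).
$$

Setting $w=-p$ and $w=-q$ in (10) shows that $\pi_i$ divides row $i$ of $S$. Setting $w=-q-1$ and $w=-p-1$ shows that $\pi_j$ divides column $j$. So there are polynomials $E_{ij}$ and constants $k_i$ with

$$
S_{ij}=\pi_i\pi_jE_{ij}\quad(i\ne j),\qquad S_{ii}=\pi_i\,(k_i+\pi_iE_{ii}).
$$

Substituting in (10) and cancelling gives

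$$
\Lambda(w)=K+(B+w+1)E(\theta_w)(A+w),\qquad K=\operatorname{diag}(k_1,k_2).
$$

*Step 3: $K$ is scalar.* By (9), the operator $T_0=T-ME(\delta)L$ satisfies $P_wT_0=KP_w$. Since $K$ commutes with $A$, (8) gives $LT_0=KL$. The leading coefficient $x+J$ of $L$ has determinant $x^2-1\not\equiv0$, so comparing orders shows that $T_0$ is multiplication by a matrix. Its action on $P_0$ shows that this matrix is $K$. The first-order terms of $LK=KL$ give $JK=KJ$, so $k_1=k_2$. This proves the inclusion $\subseteq$.

*Step 4: orders and generators.* Let $E$ have degree $d$ and leading coefficient $E_d\neq0$. Then $ME(\delta)L$ has order $2d+2$, with leading coefficient $(x^2-1)^d(x-J)E_d(x+J)\not\equiv0$. By (7),

$$
(ML)^d\,(ME_dL)=M\big(\delta+A(B+1)\big)^dE_d\,L .
$$

Subtracting this product of second-order elements from $ME(\delta)L$ removes the leading term of $E$. Generation follows by induction on $d$. ∎

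## References

Section and theorem numbers refer to the arXiv versions where these are listed.

[C] W. R. Casper, *Elementary examples of solutions to Bochner's problem for matrix differential operators*, J. Approx. Theory 229 (2018). arXiv:1509.03674.

[CC] C. Calderón and M. M. Castro, *Structural formulas for matrix-valued orthogonal polynomials related to 2×2 hypergeometric operators*. arXiv:2105.06991.

[CGPSZ] C. Calderón, Y. González, I. Pacharoni, S. Simondi and I. Zurrián, *2×2 hypergeometric operators with diagonal eigenvalues*, J. Approx. Theory 248 (2019). arXiv:1810.08560.

[CY] W. R. Casper and M. Yakimov, *The matrix Bochner problem*, Amer. J. Math. 144 (2022). arXiv:1803.04405.

[KPR] E. Koelink, M. van Pruijssen and P. Román, *Matrix valued orthogonal polynomials related to (SU(2)×SU(2), diag)*, Int. Math. Res. Not. (2012). arXiv:1012.2719.

[M] L. Miranian, *On classical orthogonal polynomials and differential operators*, J. Phys. A 38 (2005), 6379–6383.

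[PZ] I. Pacharoni and I. Zurrián, *Matrix Gegenbauer polynomials: the 2×2 fundamental cases*, Constr. Approx. 43 (2016), 253–271. arXiv:1309.6902.

[S] G. Szegő, *Orthogonal Polynomials*, 4th ed., Amer. Math. Soc. Colloq. Publ. 23, 1975.

[Z] I. Zurrián, *The algebra of differential operators for a Gegenbauer weight matrix*. arXiv:1505.03321.
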